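\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\KB}{\mathbf{K}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title{Parity without positivity in Khovanov--Rozansky homology}
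\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic knots, of every braid index at least three, whose triply graded homology occupies a single homological parity and whose concordance classes lie outside the group generated by quasipositive and alternating knots. This answers a question from the K3 problem list in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we show that parity of triply graded Khovanov--Rozansky homology does not force a knot to be quasipositive, even up to mirror images, connected sums and concordance. Here a link has \emph{parity} if its homology is supported only in even, or only in odd, homological degrees. We use complex coefficients throughout.

Parity makes long exact sequences split, and several of the main computations in the subject depend on it. Elias and Hogancamp \cite{EH} proved it for the torus links $T(n,n)$, Mellit \cite{Mel} for positive torus knots, and Hogancamp and Mellit \cite{HM} for all positive torus links. Caprau, Gonz\'alez, Hogancamp and Mazin \cite{CGHM} added the Coxeter knots of triangular partitions. All of these are closures of positive braids. The K3 list \cite{K3} asks for topological conditions related to parity, and in particular whether links with parity must be positive, or at least quasipositive.

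Read literally, that question has trivial counterexamples, since parity of knots is preserved by mirror images and connected sums. The real issue is whether every knot with parity is built from quasipositive knots by such operations. We prove that it need not be, even after passing to concordance. We do not give a topological characterization of parity, and we do not treat the companion question about algebraic links.

\subsection{Main results}
For $m,n\geq 2$ and $s\in\Z$, let $L(m,n,s)$ be the closure of the $m$-strand braid
\begin{equation}\label{eq:L}
(\sigma_1\cdots\sigma_{m-1})^n\sigma_1^{s}.
\end{equation}
If $m,n$ are coprime, then $L(m,n,2k)$ is the \emph{twisted torus knot} obtained from $T(m,n)$ by giving two adjacent strands $k$ full twists. Let $\QC$ be the subgroup of the smooth concordance group generated by all quasipositive knots and all alternating knots.

\begin{theorem}\label{thm:main}
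Let $3\leq m<n$ be coprime, put $g=(m-1)(n-1)/2$, and let $K=L(m,n,2k)$ with $k<-g$.
\begin{enumerate}
\item $K$ has parity.
\item $K$ is hyperbolic. Apart from at most two values of $k$, its braid index is $m$.
\item $\tau(K)=g+k$, and no nonzero multiple of the class of $K$ lies in $\QC$.
\end{enumerate}
In particular, neither $K$ nor its mirror image is concordant to a quasipositive knot.
\end{theorem}

There is a general reason for such examples: parity does not see the sign of a long twist on two parallel strands.

\begin{theorem}\label{thm:twist}
Let $\beta$ be any braid whose closure is a knot, let $\sigma$ be an Artin generator, and let $K_k$ be the closure of $\beta\sigma^{2k}$. There is an integer $k_0$ such that either all of the knots $K_k$ with $|k|\geq k_0$ have parity, or none of them does.
\end{theorem}

For the knots $L(m,n,s)$ we obtain an explicit range and an explicit formula. If $\beta\in\Br_r$ has exponent sum $e$ and closes to a knot, put
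\[
\gamma(\beta):=\tfrac12(e-r+1)\in\Z .
\]
Let $\hh(\beta)$ be the Poincar\'e polynomial of the reduced homology, normalized as in \S\ref{ss:gradings}. It is written in variables $q,t,a$, and $T=(qt)^{1/2}$ records the homological degree. For instance $\hh(\sigma_1^3)=q+t+a$. Our formula uses the following series from \cite{HM}.

\begin{definition}\label{def:p}
For binary words $v,w$ with equally many ones, $\pp(v,w)$ is determined by $\pp(\emptyset,0^i)=\pp(0^i,\emptyset)=(1+a)^i(1-q)^{-i}$ and
\begin{align*}
\pp(v1,w1)&=(t^l+a)\,\pp(v,w), & \pp(v0,w1)&=\pp(v,1w),\\
\pp(v0,w0)&=t^{-l}\big(\pp(1v,1w)+q\,\pp(0v,0w)\big), & \pp(v1,w0)&=\pp(1v,w),
\end{align*}
where $l$ counts the ones in $v$. We set
\[
\ee_{m,n}(q,t,a):=\frac{\pp(110^{m-2},110^{n-2})}{1+a}.
\]
\end{definition}

\begin{theorem}\label{thm:formula}
Suppose that $L(m,n,s)$ is a knot. Let $\beta$ be the braid \eqref{eq:L}, so that $\gamma:=\gamma(\beta)=\frac12((m-1)(n-1)+s)$, and put
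\[
\ff:=\frac{q^{\gamma}\,\ee_{m,n}(t,q,a)-t^{\gamma}\,\ee_{m,n}(q,t,a)}{q-t}\ \in\ \Z[q^{\pm1},t^{\pm1},a].
\]
\begin{enumerate}
\item If $m,n$ are coprime and $s\geq 0$, then $\hh(\beta)=\ff$.
\item If $\gamma<0$, then $\hh(\beta)=-T\ff$.
\end{enumerate}
In both cases $L(m,n,s)$ has parity.
\end{theorem}

\begin{example}\label{ex:34}
Write $[l]=(q^l-t^l)/(q-t)$ for $l\in\Z$, so that $[-l]=-T^{-2l}[l]$. The recursion gives $\ee_{3,4}=t^{-2}(t+a)(t^2+q+a)$. Hence for $L(3,4,2k)$ we find
\[
\ff=[k+4]+qt[k+1]+a\big([k+3]+[k+2]+qt[k]\big)+a^2[k+1].
\]
The first value covered by Theorem \ref{thm:main} is $k=-4$. Up to mirror image this is the knot $10_{125}$, and
\[
\hh=T^{-3}[3]+a\big(T^{-1}+T^{-3}[2]+T^{-5}[4]\big)+a^2\,T^{-5}[3].
\]
\end{example}

For coprime $m,n$ and odd $s$, the knot $L(2m,2n,s)$ is the $(2,2mn+s)$-cable of $T(m,n)$. So Theorem \ref{thm:formula}(2) also gives iterated torus knots of mixed sign.

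\begin{corollary}
If $J$ is a positive torus knot of genus $g$ and $d<-4g$ is odd, then the $(2,d)$-cable of $J$ has parity.\qed
\end{corollary}

\subsection{Open problems}
For fixed coprime $m,n$, Theorem \ref{thm:formula} leaves out exactly $g$ twisted torus knots. For these, Proposition \ref{prop:twist} determines only a signed difference of the even and odd parts of the homology.

\begin{problem}
Compute the homology of $L(m,n,2k)$ for $-g\leq k\leq -1$.
\end{problem}

Since quasipositivity is not necessary for parity, it is natural to test another property of positive braid knots.

\begin{problem}
Is every knot with parity fibered?
\end{problem}

\subsection{Organization}
Conventions and background are collected in \S\ref{s:prelim}. The most important item there is the hard Lefschetz theorem. In \S\ref{s:long} we prove Theorem \ref{thm:twist}. The main computation, Theorem \ref{thm:formula}, is carried out in \S\ref{s:ttk}, and in \S\ref{s:conc} we deduce Theorem \ref{thm:main} from it. These two sections do not depend on \S\ref{s:long}. The last section relates our results to earlier ones.

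\section{Preliminaries}\label{s:prelim}

\subsection{Gradings and normalization}\label{ss:gradings}
We use Khovanov's construction \cite{Kho} with the grading conventions of \cite{HM}. The internal, Hochschild and homological degrees are recorded by $Q,A,T$, and
\[
q=Q^2,\qquad t=T^2Q^{-2},\qquad a=AQ^{-2}.
\]
Monomials also denote the corresponding shifts. Differentials have degree $T$.

Let $R=\C[x_1,\dots,x_r]$ with $\deg x_i=q$. Let $B_i=R\otimes_{R^{s_i}}R$, with $1\otimes 1$ in degree zero. The Rouquier complex $F(\beta)$ of $\beta\in\Br_r$ is a tensor product of the complexes
\[
F(\sigma_i)=(B_i\to\underline{R}),\qquad F(\sigma_i^{-1})=(\underline{R}\to q^{-1}B_i),
\]
where the underlined terms have homological degree zero.

For a complex of bimodules $X$, let $\HH(X)$ be the result of applying Hochschild cohomology to each term, and let $\PC(X)$ be the graded dimension of the homology of $\HH(X)$. One has
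\begin{equation}\label{eq:cyclic}
\PC(F(\beta)\otimes X)=\PC(X\otimes F(\beta)).
\end{equation}
A positive stabilization of $\beta$ leaves $\PC(F(\beta))$ unchanged, and a negative one multiplies it by $aTq^{-1}$.

Suppose that $\beta$ closes to a knot $K$. Then the homology of $\HH(F(\beta))$ is free over $\C[x_i]$ for each $i$. It is the tensor product of the homology of the unknot with the finite-dimensional reduced homology of $K$; see \cite{Ras}. We define $\hh(\beta)$ by
\begin{equation}\label{eq:h}
\PC(F(\beta))=\frac{1+a}{1-q}\;t^{-\gamma(\beta)}\,\hh(\beta).
\end{equation}
This is a Laurent polynomial with nonnegative coefficients, and its $a$-degrees lie in $[0,r-1]$. By the Markov moves,
\begin{equation}\label{eq:invariant}
(a/T)^{\gamma(\beta)}\,\hh(\beta)\quad\text{depends only on $K$.}
\end{equation}

Every monomial that we meet has a unique expression $q^xt^ya^j$ in which $j$, $2y$ and $x-y$ are integers. Its homological degree is $2y$, and we call it \emph{even} or \emph{odd} accordingly. Its \emph{weight} is $x-y$. Thus $q$ has weight $1$, $t$ has weight $-1$, and $a$ and $T$ have weight $0$. A series is even or odd if all of its monomials are, and we write $\hh=\hh^{\ev}+\hh^{\od}$. The knot $K$ has parity exactly when $\hh(\beta)$ is even or odd. Which of the two occurs depends on $\gamma(\beta)$.

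\subsection{Hard Lefschetz}
Gorsky, Hogancamp and Mellit constructed an operator of degree $t/q$ on the reduced homology of a knot and proved that it extends to an action of $\mathfrak{sl}_2$. This established the symmetry conjectured in \cite{DGR}. We only need the numerical consequence.

\begin{theorem}[\cite{GHM}]\label{thm:HL}
If $\beta$ closes to a knot, then $\hh(\beta)$ is a sum of polynomials of the form
\[
a^jT^d\,(q^{l-1}+q^{l-2}t+\cdots+t^{l-1}),\qquad l\geq 1 .
\]
In particular, $\hh(\beta)^{\ev}$ and $\hh(\beta)^{\od}$ are each invariant under $q\leftrightarrow t$.
\end{theorem}

\begin{lemma}\label{lem:weights}
If $\beta$ is a positive braid which closes to a knot, then all weights in $\hh(\beta)$ lie in $[-\gamma(\beta),\gamma(\beta)]$.
\end{lemma}
\begin{proof}
The Hochschild cohomology of a bimodule $M$ is computed by a Koszul complex $M\otimes\Lambda[\theta_1,\dots,\theta_r]$ with $\deg\theta_i=a$. Since $\beta$ is positive, the terms of $F(\beta)$ live in nonnegative internal degrees. So all weights in $\PC(F(\beta))$ are nonnegative. By \eqref{eq:h}, all weights in $\hh(\beta)$ are at least $-\gamma(\beta)$. The symmetry $q\leftrightarrow t$ negates weights, which gives the upper bound.
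\end{proof}

\subsection{The complexes $\KB_1$ and $\KB_2$}\label{ss:K}
Fix a generator $\sigma=\sigma_i$. Let $\KB_1=(qR\to\underline{R})$, where the map is multiplication by $x_{i+1}$. Hogancamp \cite{Hog} constructed a bounded complex $\KB_2$, placed on strands $i$ and $i+1$, which satisfies
\begin{gather}
F(\sigma^{\pm1})\otimes\KB_2\simeq\KB_2,\label{eq:absorb}\\
\KB_1\otimes F(\sigma^2)\simeq t^{-1}\big(\KB_2\to q\,\KB_1\big).\label{eq:cone}
\end{gather}
The normalization is that of \cite[\S2.4]{HM}. The expression in parentheses denotes $\KB_2\oplus q\KB_1$ with an additional component of the differential from the first summand to the second. Thus $q\KB_1$ is a termwise split subcomplex with quotient $\KB_2$.

The complex $\HH(F(\beta)\otimes\KB_1)$ is the cone of $x_{i+1}$ acting on $\HH(F(\beta))$. If $\beta$ closes to a knot, this action is injective on homology, and therefore
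\begin{equation}\label{eq:K1}
\PC(F(\beta)\otimes\KB_1)=(1+a)\,t^{-\gamma(\beta)}\,\hh(\beta).
\end{equation}

\section{Long twists}\label{s:long}

In this section we prove Theorem \ref{thm:twist}. A long twist produces homology which is periodic away from two ends of bounded size. The hard Lefschetz theorem prevents the ends from containing a parity which is absent from the middle.

\subsection{The periodic complex}
Fix $\sigma=\sigma_i$ and write $B=B_i$. Let $W$ be the complex, unbounded in both directions, with $q^lB$ in homological degree $-l-1$ for all $l\in\Z$. The differential $q^lB\to q^{l-1}B$ is multiplication by
\[
x_i\otimes 1-1\otimes x_i\quad\text{($l$ odd)},\qquad\qquad x_i\otimes1-1\otimes x_{i+1}\quad\text{($l$ even)}.
\]
Since $t/q=T^2q^{-2}$, we have $W\cong(t/q)W$. For $k\geq1$ the standard simplification of two-strand Rouquier complexes (see \cite{Kho}) gives
\begin{align*}
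F(\sigma^{2k})&\simeq F_k:=\big(q^{2k-1}B\to\cdots\to qB\to B\to\underline{R}\big),\\
F(\sigma^{-2k})&\simeq F_{-k}:=\big(\underline{R}\to q^{-1}B\to q^{-2}B\to\cdots\to q^{-2k}B\big).
\end{align*}
The maps between copies of $B$ are those of $W$. So, apart from the term $R$, the complex $F_k$ is a segment of $W$ if $k>0$, and is isomorphic to a segment of $TW$ if $k<0$. For either sign, its two ends lie in homological degrees $0$ and $-2k$.

\subsection{Comparing the two signs}
For a series $P$ with nonnegative coefficients, let $\Pi(P)\subset\Z/2$ be the set of parities of its monomials.

\begin{proposition}\label{prop:bulk}
Let $\beta$ close to a knot, and put $\Pi_\infty=\Pi(\PC(F(\beta)\otimes W))$. Then
\[
\Pi(\hh(\beta\sigma^{2k}))=\begin{cases}\Pi_\infty&\text{for }k\gg0,\\ \Pi_\infty+1&\text{for }k\ll0.\end{cases}
\]
\end{proposition}
\begin{proof}
Choose $c$ so that $F(\beta)$ is supported in homological degrees $[-c,c]$. For any complex $Y$, the part of $\PC(F(\beta)\otimes Y)$ in homological degree $d$ depends only on the segment of $Y$ in degrees $[d-c-1,d+c+1]$.

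Put $b=c+2$ and assume $|k|>b$. Call $d$ \emph{interior} if it lies between $0$ and $-2k$, at distance at least $b$ from both. Each homological degree $d$ which occurs in $\PC(F(\beta)\otimes F_k)$ falls into exactly one of three cases.
\begin{enumerate}
\item $d$ is interior. In these degrees the series agrees with $\PC(F(\beta)\otimes W)$ if $k>0$, and with $T\,\PC(F(\beta)\otimes W)$ if $k<0$.
\item $|d|<b$. This part of the series depends only on the sign of $k$, because the relevant segment of $F_k$ does.
\item $|d+2k|<b$. After multiplication by $(t/q)^k$, this part depends only on the sign of $k$. Indeed, near degree zero the complex $(t/q)^kF_k$ is $\underline{q^{-1}B}\to q^{-2}B\to\cdots$ if $k>0$, and $\cdots\to qB\to\underline{B}$ if $k<0$.
\end{enumerate}
The factor $(1+a)/(1-q)$ in \eqref{eq:h} has homological degree zero, and $\gamma(\beta\sigma^{2k})=\gamma(\beta)+k$. The three cases therefore give a decomposition
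\[
\hh(\beta\sigma^{2k})=\hh_k^{\mathrm{int}}+t^ku_\pm+q^kv_\pm
\]
into Laurent polynomials with nonnegative coefficients, where $u_\pm$ and $v_\pm$ depend only on the sign of $k$.

There are two consecutive interior degrees, and $W\cong(t/q)W$. Hence $\Pi(\hh_k^{\mathrm{int}})$ equals $\Pi_\infty$ for $k>0$ and $\Pi_\infty+1$ for $k<0$.

The weights in $t^ku_\pm$ stay within a bounded distance of $-k$, and those in $q^kv_\pm$ stay within a bounded distance of $k$. So for large $|k|$, every monomial of $\hh(\beta\sigma^{2k})$ of weight $0$ or $1$ belongs to $\hh_k^{\mathrm{int}}$. Each summand in Theorem \ref{thm:HL} has a single parity and contains a monomial of weight $0$ or $1$. It follows that $\Pi(\hh(\beta\sigma^{2k}))=\Pi(\hh_k^{\mathrm{int}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
By Proposition \ref{prop:bulk}, for $|k|$ large the knot $K_k$ has parity if and only if $\Pi_\infty\neq\Z/2$. This condition does not involve $k$.
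\end{proof}

\section{Twisted torus knot homology}\label{s:ttk}

We first present $L(m,n,s)$ by a braid whose homology with $\KB_2$ inserted is known. We then recover the homology of the knot from this information.

\subsection{A convenient family of braids}
In a product of braids the right-hand factor is drawn at the bottom. Let $X_{i,j}\in\Br_{i+j}$ be the positive crossing of two bands of parallel strands, with the band of width $i$ starting at the bottom left. Let $1_i$ be the trivial braid on $i$ strands, and let $\sqcup$ denote placing braids side by side. For $m,n\geq2$ define
\[
Y_{m,n}:=(1_{m-2}\sqcup X_{2,n-2})\,(1_{n-2}\sqcup X_{m-2,2})\,(X_{m-2,n-2}\sqcup 1_2)\ \in\ \Br_{m+n-2}.
\]
This is a positive braid with $mn-4$ crossings. When working with $Y_{m,n}$ we take $\sigma$ to be the last generator, so that $\KB_2$ sits on the last two strands.

\begin{lemma}\label{lem:braid}
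The closure of $Y_{m,n}\sigma^{s+2}$ is $L(m,n,s)$. If this is a knot, then
\[
\gamma(Y_{m,n}\sigma^{s+2})=\tfrac12\big((m-1)(n-1)+s\big).
\]
\end{lemma}
\begin{proof}
We simplify the closure of $X_{m,n}\sigma_1^s$ in two ways.

First, $X_{m,n}=(\sigma_n\cdots\sigma_{m+n-1})(X_{m,n-1}\sqcup 1_1)$. A Markov move deletes the letter $\sigma_{m+n-1}$. Sliding along the band of width $m$ then gives
\[
(\sigma_n\cdots\sigma_{m+n-2})\,X_{m,n-1}=X_{m,n-1}\,(\sigma_1\cdots\sigma_{m-1}).
\]
After $n$ such steps we reach the braid \eqref{eq:L}.

Second, group the strands at the bottom into bands of widths $2,\,m-2,\,2,\,n-2$. Then $X_{m,n}$ is the corresponding cable of the four-strand braid $\sigma_2\sigma_1\sigma_3\sigma_2$. The single letter $\sigma_1$ in this word is the crossing of the two bands of width $2$, and in the closure it forms a positive curl. Removing the curl adds a positive full twist to the band. What remains is the cable of $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ with widths $m-2,\,2,\,n-2$, carrying $s+2$ half twists on the middle band. This is the braid
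\[
(1_{n-2}\sqcup X_{m-2,2})\,(X_{m-2,n-2}\sqcup 1_2)\,\sigma^{s+2}\,(1_{m-2}\sqcup X_{2,n-2}),
\]
which is conjugate to $Y_{m,n}\sigma^{s+2}$. The value of $\gamma$ follows by counting crossings and strands.
\end{proof}

\begin{theorem}[\cite{HM}]\label{thm:HM}
For $m,n\geq2$ one has
\[
\PC(F(X_{m,n}))=\pp(0^m,0^n),\qquad \PC(F(Y_{m,n})\otimes\KB_2)=\pp(110^{m-2},110^{n-2}).
\]
In particular, both series are even.
\end{theorem}

These are two cases of the main theorem of \cite{HM}, which states that $\PC(\mathbf{C}(v,w))=\pp(v,w)$ for certain complexes $\mathbf{C}(v,w)$. By definition $\mathbf{C}(0^m,0^n)=F(X_{m,n})$, and $\mathbf{C}(110^{m-2},110^{n-2})$ is
\[
F(1_{n-2}\sqcup X_{m-2,2})\otimes\big(F(X_{m-2,n-2})\sqcup\KB_2\big)\otimes F(1_{m-2}\sqcup X_{2,n-2}).
\]
We have moved the last factor to the front using \eqref{eq:cyclic}.

\subsection{The computation}
A bar will denote the substitution $q\leftrightarrow t$. Inequalities between series are coefficientwise.

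\begin{proposition}\label{prop:twist}
Let $\beta$ close to a knot, let $\sigma$ be a generator, and suppose that $\PC(F(\beta)\otimes\KB_2)$ is even. Put $\hh_k=\hh(\beta\sigma^{2k})$ and $\gamma_k=\gamma(\beta)+k$.
\begin{enumerate}
\item $\ee:=\PC(F(\beta)\otimes\KB_2)/(1+a)$ lies in $\Z[q^{\pm1},t^{\pm1},a]$, and for every $k\in\Z$
\[
\hh_k^{\ev}-T^{-1}\hh_k^{\od}=\frac{q^{\gamma_k}\,\overline{\ee}-t^{\gamma_k}\,\ee}{q-t}.
\]
\item If $\hh_0$ is even, then $\hh_k$ is even for all $k\geq0$.
\item If $\beta$ is a positive braid and $\gamma_k<0$, then $\hh_k$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
Tensor \eqref{eq:cone} on the left with $F(\beta\sigma^{2k})$, apply $\HH$, and shift by $t^{\gamma_k+1}$. We obtain a short exact sequence of complexes. Let $H'$, $H$ and $H''$ be the homology of the subcomplex, the total complex and the quotient. Their graded dimensions are, respectively,
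\[
(1+a)\,q\,\hh_k,\qquad (1+a)\,\hh_{k+1},\qquad (1+a)\,t^{\gamma_k}\ee .
\]
The first is \eqref{eq:K1}. The second follows from \eqref{eq:cyclic} and \eqref{eq:K1}, because $\sigma^2\beta\sigma^{2k}$ is conjugate to $\beta\sigma^{2k+2}$. The third follows from \eqref{eq:absorb}.

By hypothesis $H''$ vanishes in odd degrees. So for each even $d$ there is an exact sequence
\[
0\to (H')^{d}\to H^{d}\to (H'')^{d}\to (H')^{d+1}\to H^{d+1}\to 0 .
\]
The injection on the left and the surjection on the right give
\begin{equation}\label{eq:ineq}
(1+a)\,q\,\hh_k^{\ev}\leq(1+a)\,\hh_{k+1}^{\ev},\qquad (1+a)\,\hh_{k+1}^{\od}\leq(1+a)\,q\,\hh_k^{\od}.
\end{equation}
Put $\ff_k=\hh_k^{\ev}-T^{-1}\hh_k^{\od}$. Taking the alternating sum of graded dimensions and dividing by $1+a$, we get
\[
\ff_{k+1}-q\,\ff_k=t^{\gamma_k}\ee .
\]
Hence $\ee\in\Z[q^{\pm1},t^{\pm1},a]$. By Theorem \ref{thm:HL} every $\ff_k$ is invariant under the bar, so we also have $\ff_{k+1}-t\,\ff_k=q^{\gamma_k}\overline{\ee}$. Subtracting the two equations proves (1).

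Statement (2) follows by induction from the second inequality in \eqref{eq:ineq}.

For (3), note that $\gamma_0\geq0$, so $k<0$. Iterating the first inequality in \eqref{eq:ineq} gives
\[
(1+a)\,\hh_k^{\ev}\leq(1+a)\,q^{k}\,\hh_0^{\ev}.
\]
By Lemma \ref{lem:weights}, all weights on the right are at most $k+\gamma_0=\gamma_k<0$. Therefore every monomial of $\hh_k^{\ev}$ has negative weight. But $\hh_k^{\ev}$ is invariant under the bar, which negates weights. Hence $\hh_k^{\ev}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Write $s=2k+\epsilon$ with $\epsilon\in\{0,1\}$, and let $\beta'=Y_{m,n}\sigma^{2+\epsilon}$. This braid is positive. By Lemma \ref{lem:braid}, the braid $\beta'\sigma^{2k}$ has the same closure and the same value of $\gamma$ as $\beta$. So $\hh(\beta)=\hh(\beta'\sigma^{2k})$ by \eqref{eq:invariant}. Since $\sigma^{2k}$ is a pure braid, $\beta'$ also closes to a knot.

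By \eqref{eq:absorb} and Theorem \ref{thm:HM}, Proposition \ref{prop:twist} applies to $\beta'$ with $\ee=\ee_{m,n}$. Part (1) of that proposition gives
\[
\hh(\beta)^{\ev}-T^{-1}\hh(\beta)^{\od}=\ff .
\]
If $\gamma<0$, then $\hh(\beta)$ is odd by part (3), and so $\hh(\beta)=-T\ff$.

If $m,n$ are coprime, then $\epsilon=0$, because $L(m,n,s)$ has two components for odd $s$. The braids $\beta'$ and $X_{m,n}$ then both close to $T(m,n)$ and have the same value of $\gamma$. Thus $\hh(\beta')=\hh(X_{m,n})$, which is even by Theorem \ref{thm:HM}. For $s\geq0$, part (2) shows that $\hh(\beta)$ is even, and so $\hh(\beta)=\ff$.
\end{proof}

\section{Concordance}\label{s:conc}

We now show that the oddness found in Theorem \ref{thm:formula}(2) forces two concordance invariants to disagree.

\subsection{The invariants $\tau$ and $s_N$}
Let $\tau$ be the invariant of Ozsv\'ath and Szab\'o \cite{OS}. Let $s_N$ be the $\mathfrak{sl}_N$ analogue of Rasmussen's invariant \cite{Wu,Lob}, normalized so that it equals $2N-2$ on the positive trefoil, and put $\nu_N=s_N/(2N-2)$.

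Both $\tau$ and $\nu_N$ are homomorphisms on the smooth concordance group, bounded in absolute value by the slice genus. Both equal the slice genus on quasipositive knots, and both equal minus one half of the signature on alternating knots; see \cite[\S5]{Lew}. Consequently
\begin{equation}\label{eq:vanish}
\nu_N-\tau\quad\text{vanishes on $\QC$ for every $N\geq2$.}
\end{equation}

\begin{lemma}\label{lem:sN}
If $\beta$ closes to a knot $K$ and $\hh(\beta)$ is odd, then
\[
\liminf_{N\to\infty}\nu_N(K)\geq\gamma(\beta)+1.
\]
\end{lemma}
\begin{proof}
We use Lewark's method for bounding $s_N$ \cite[\S2]{Lew}. Write $\gamma=\gamma(\beta)$. Rasmussen \cite{Ras} constructed a spectral sequence from reduced triply graded homology to reduced $\mathfrak{sl}_N$ homology. In our conventions, a monomial $q^xt^ya^j$ of $\hh(\beta)$ contributes in
\begin{equation}\label{eq:regrade}
\text{homological degree }\ j+2\gamma-2y,\qquad\text{quantum degree }\ 2N(\gamma+j)+2(x-y).
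\end{equation}
For example, the monomials $t,q,a$ of the positive trefoil have bidegrees $(0,2N-2)$, $(2,2N+2)$ and $(3,4N)$.

By the construction of $s_N$, the unreduced $\mathfrak{sl}_N$ homology of $K$ is nonzero in bidegree $(0,s_N-N+1)$. By \cite{Lew}, this homology is the limit of a spectral sequence which starts from $N$ copies of the reduced $\mathfrak{sl}_N$ homology, with quantum shifts $1-N,3-N,\dots,N-1$. Hence some monomial of $\hh(\beta)$ has, in the sense of \eqref{eq:regrade}, homological degree zero and quantum degree at most $s_N(K)$.

For this monomial $j=2y-2\gamma$. Since $\hh(\beta)$ is odd, $2y$ is odd. So $j$ is odd, and as $j\geq0$ we get $j\geq1$. If $M$ bounds the absolute values of the weights in $\hh(\beta)$, it follows that
\[
s_N(K)\geq 2N(\gamma+1)-2M .
\]
Divide by $2N-2$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:tau}
Let $3\leq m<n$ be coprime, $g=(m-1)(n-1)/2$ and $k\leq-1$. Then $\tau(L(m,n,2k))=g+k$.
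\end{lemma}
\begin{proof}
The Bennequin inequality for $\tau$ \cite{Pla} says that the closure of a braid $\beta$ has $\tau\geq\gamma(\beta)$. This gives $\tau\geq g+k$.

For the reverse inequality we first treat $(m,n)=(3,4)$. With $\Delta^2=(\sigma_1\sigma_2)^3$, the braid $(\sigma_1\sigma_2)^4\sigma_1^{2k}$ is conjugate to $\Delta^2\sigma_1\sigma_2^{-l}$, where $l=-2k-1\geq1$. The closure of this braid is quasi-alternating \cite[Theorem 8.6]{Bal} and has signature $l-5$ \cite{Erl}. On quasi-alternating knots, $\tau$ is minus one half of the signature \cite{MO}. Thus $\tau(L(3,4,2k))=k+3$.

In general $n\geq4$, so the word $(\sigma_1\cdots\sigma_{m-1})^n$ contains $(\sigma_1\sigma_2)^4\sigma_3\cdots\sigma_{m-1}$ as a subword. The number of omitted letters is
\[
(m-1)n-(m+5)=2g-6 .
\]
The braid $(\sigma_1\sigma_2)^4\sigma_3\cdots\sigma_{m-1}\sigma_1^{2k}$ destabilizes to $(\sigma_1\sigma_2)^4\sigma_1^{2k}$. Deleting a letter is a saddle move, so there is a cobordism of genus $g-3$ between $L(m,n,2k)$ and $L(3,4,2k)$. Therefore
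\[
\tau(L(m,n,2k))\leq(k+3)+(g-3)=g+k.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta$ be the braid \eqref{eq:L} with $s=2k$. Then $\gamma:=\gamma(\beta)=g+k<0$, so $\hh(\beta)=-T\ff$ is odd by Theorem \ref{thm:formula}. This proves (1).

By Lemma \ref{lem:tau}, $\tau(K)=\gamma$. By Lemma \ref{lem:sN}, $\nu_N(K)>\gamma$ for large $N$. The homomorphism $\nu_N-\tau$ is then nonzero on every nonzero multiple of $K$, and (3) follows from \eqref{eq:vanish}.

It remains to prove (2). Lee's classification \cite{Lee} shows that $L(m,n,2k)$ is hyperbolic whenever $m,n\geq3$ are coprime and $|k|\geq3$. Here $|k|>g\geq3$, so $K$ is hyperbolic.

The braid index of $K$ is at most $m$. For the lower bound, start from the pair $(110^{m-2},110^{n-2})$ and apply the rule for $(v0,w0)$ exactly $m-2$ times, each time keeping only the first term. This leads to $(1^m,1^m0^{n-m})$, which the rule for $(v1,w0)$ reduces to $(1^m,1^m)$. The discarded terms have nonnegative coefficients, so for some integer $d$
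\[
(1+a)\,\ee_{m,n}\geq t^{-d}\prod_{l=0}^{m-1}(t^l+a).
\]
Thus $\ee_{m,n}=\sum_{j=0}^D e_j(q,t)\,a^j$ with $D\geq m-1$ and $e_0,e_D\neq0$. For $j\in\{0,D\}$, the coefficient of $a^j$ in $\ff$ vanishes only if $(q/t)^\gamma=e_j/\overline{e_j}$, and this holds for at most one value of $\gamma$. So, apart from at most two values of $k$, the highest and lowest $a$-degrees in $\hh(\beta)$ differ by at least $m-1$. By \eqref{eq:invariant} this difference is an invariant of $K$, and for a braid on $r$ strands it is at most $r-1$. Hence the braid index is $m$.
\end{proof}

\section{Comparison with earlier work}

The knots $L(3,4,2k)$ are the pretzel knots $P(-2,3,2k+3)$. For $k\leq-4$ they belong, up to mirror image, to the pretzel family on which Lewark \cite{Lew} showed that $s_2$ and $s_N$ are not proportional. In particular, the homology of the single knot $10_{125}$ in Example \ref{ex:34} is not new; it also lies in the range of the tables of Nakagane and Sano \cite{NS}. Disagreement between such invariants is used as an obstruction, much as in \S\ref{s:conc}, by Feller, Lewark and Lobb \cite{FLL}. What Theorem \ref{thm:main} adds is parity together with this obstruction, in every braid index at least three.

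The use of the triangle \eqref{eq:cone} together with evenness goes back to \cite{EH}. Given Theorem \ref{thm:HM}, their argument yields the parity in Theorem \ref{thm:formula}(1), because all connecting maps vanish. Negative twists behave in the opposite way: the connecting maps must cancel all of the even homology. Proposition \ref{prop:twist}(3) proves this from the symmetry in Theorem \ref{thm:HL}, without computing any of the maps.

Formulas with two eigenvalues, like the one for $\ff$, appear in the evolution method of \cite{DMMSS}. The two ends in the proof of Proposition \ref{prop:bulk} correspond, for $k>0$, to the two stable limits studied in \cite{Hog} and \cite{AH}. Finally, the framework of Gorsky, Negu\c{t} and Rasmussen \cite{GNR} matches a full twist on two strands with the line bundle $\mathcal{O}(1)$ on $\mathbb{P}^1$. In that picture, the change of parity in Proposition \ref{prop:bulk} is the passage from $H^0$ of a very positive vector bundle to $H^1$ of a very negative one. Our proofs do not rely on this interpretation.

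\end{document}
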